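\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Stability of proper actions]{A short proof of the stability of proper actions on reductive homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a local field and $\Gamma$ a convex cocompact subgroup of a reductive subgroup $L$ of rank~$1$. Kassel proved that a small deformation of $\Gamma$ in $G$ has a small relative effect on Cartan projections. She deduced that if $L$ acts properly on a reductive homogeneous space $G/H$, then so does the deformed group, and that in the real case compact quotients deform into compact quotients. We give a short proof of these theorems. The point is that, up to a bounded factor at each end, any element of the deformed group is a product of small perturbations of one diagonalizable element.
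\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group, $H$ a reductive subgroup, and $\Gamma$ a discrete subgroup of $G$ whose action on $G/H$ is properly discontinuous. We consider the question of whether the action stays properly discontinuous when $\Gamma$ is moved slightly inside~$G$. Kassel \cite{kas} gave a positive answer for convex cocompact subgroups of a reductive group of rank~$1$ that itself acts properly. The purpose of this paper is to give a simpler proof of her three theorems, in their full generality.

\subsection{Compact quotients of real homogeneous spaces}

By a \emph{real reductive linear Lie group} $G$ we mean a closed subgroup of some $\GL_N(\R)$ that is stable under transposition and has finitely many connected components. Its \emph{reductive subgroups} are the $G$-conjugates of its subgroups of the same kind. The space $\Hom(\Gamma,G)$ carries the topology of pointwise convergence.

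\begin{theo}[\cite{kas}, Th.~1.1]\label{real}
Let $H$ and $L$ be reductive subgroups of a real reductive linear Lie group~$G$, where $L$ has real rank~$1$ and acts properly and cocompactly on $G/H$. Let $\Gamma$ be a torsion-free uniform lattice of~$L$. Then every $\varphi\in\Hom(\Gamma,G)$ close enough to the inclusion is injective, with discrete image acting properly discontinuously and cocompactly on $G/H$.
\end{theo}

Before \cite{kas}, Kobayashi \cite{ko3} had treated the deformations given by a homomorphism from $\Gamma$ to the centralizer of~$L$, and Guichard \cite{gui} had proved the discreteness of $\varphi(\Gamma)$.

\subsection{Proper actions over a local field}

Let $\kkk$ be a local field, of any characteristic, and $L$ a reductive group of $\kkk$-rank~$1$. For $\kkk=\R$ or~$\C$, a discrete subgroup of $L$ is \emph{convex cocompact} if it preserves and acts cocompactly on a nonempty closed convex subset of the symmetric space of~$L$, such as the convex hull of its limit set. For non-Archimedean~$\kkk$, we use this term for all finitely generated discrete subgroups of~$L$.

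\begin{theo}[\cite{kas}, Th.~1.3]\label{proper}
Let $G$, $H$, $L$ be the groups of $\kkk$-points of a reductive $\kkk$-group and of two reductive $\kkk$-subgroups, where $L$ has $\kkk$-rank~$1$ and acts properly on $G/H$. Let $\Gamma$ be a torsion-free convex cocompact subgroup of~$L$. Then every $\varphi\in\Hom(\Gamma,G)$ close enough to the inclusion is injective, with discrete image acting properly discontinuously on $G/H$.
\end{theo}

Over~$\R$, other approaches have since come from Anosov representations, which are stable under deformation \cite{lab,gw}. Gu\'eritaud, Guichard, Kassel, and Wienhard \cite{ggkw} showed that they give proper actions on certain spaces $G/H$. Kassel and Tholozan \cite{kt} obtained the stability of all proper cocompact actions when $H$ has real corank~$1$ in~$G$. Dey and Oh \cite{do} proved a continuity theorem for limit cones, which gives another proof of Theorem~\ref{proper} for $G$ real semisimple, $L$ simple, and $\Gamma$ nonelementary; it rests on the local-to-global principle for Morse quasigeodesics of Kapovich, Leeb, and Porti \cite{klp}. These works also reach groups that are not considered here. We use none of this theory.

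\subsection{The estimate on Cartan projections}

The quantitative statement behind the two theorems above involves a Cartan projection $\mu:G\to E^+$, where $E^+$ is a Weyl chamber in a normed real vector space~$E$ (see Section~\ref{prelim}).

\begin{theo}[\cite{kas}, Th.~1.4]\label{cartan}
Let $G$ and $L$ be the groups of $\kkk$-points of a connected reductive $\kkk$-group and of a reductive $\kkk$-subgroup of $\kkk$-rank~$1$. Let $\Gamma$ be a convex cocompact subgroup of~$L$. There is a constant $C\geq 0$ such that, for every $\varepsilon>0$, all $\varphi$ in some neighborhood of the inclusion in $\Hom(\Gamma,G)$ satisfy
$$\Vert\mu(\varphi(\gamma))-\mu(\gamma)\Vert\leq\varepsilon\,\Vert\mu(\gamma)\Vert+C\qquad\text{for all }\gamma\in\Gamma.$$
\end{theo}

\subsection{Idea of the proof}

Since $L$ has rank~$1$, any $\gamma\in\Gamma$ is of the form $c_0b^nc_n^{-1}$, where $c_0,c_n$ are bounded and $b$ is a fixed element of a split torus or its inverse. By convex cocompactness we can insert bounded elements $c_j$ so that all the factors in
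$$\gamma=(c_0\,b\,c_1^{-1})(c_1\,b\,c_2^{-1})\cdots(c_{n-1}\,b\,c_n^{-1})$$
belong to~$\Gamma$ (Section~\ref{products}). Only finitely many factors can occur, so a small deformation $\varphi$ merely replaces each $b$ by a nearby element $g_j$ of~$G$. The inner $c_j$ still cancel, and $\varphi(\gamma)=c_0\,g_1\cdots g_n\,c_n^{-1}$. It remains to compare $g_1\cdots g_n$ with $b^n$, which is an elementary question on diagonal matrices (Section~\ref{powers}). The theorems are deduced in Section~\ref{deformation}.

Cutting $\gamma$ along a geodesic is an idea of Guichard \cite{gui}, also used in \cite{kas}, and we follow \cite{ben,kas} in reading $\mu$ from norms in linear representations. In \cite{kas} the pieces are long and vary with~$\gamma$, and one must show that consecutive pieces are transverse, first in $L$ and then in~$G$. Proximal dynamics then controls some coordinates of~$\mu$, and a further argument controls the others. Here all the pieces are the same element~$b$, and all coordinates are treated at once. Thus we need no transversality, proximality, or parabolic subgroups, and no compatibility between maximal compact subgroups of $L$ and~$G$.

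Our factorization amounts to viewing $\varphi$ as a perturbation of a constant cocycle over $\Gamma\backslash L$. This point of view is familiar in local rigidity (see \cite{fm}) and is close in spirit to Labourie's proof of stability \cite{lab}.

\section{Cartan projections and reductive subgroups}\label{prelim}

This section collects the standard structure theory that we use. From now on we treat the algebraic setting of Theorem~\ref{proper} and the Lie setting of Theorem~\ref{real} (where $\kkk=\R$) together, so that Theorems \ref{proper} and~\ref{cartan} will be proved in both. Connectedness refers to the Zariski topology in the first setting and to the usual topology in the second. In either case the identity component $G^\circ$ is open and has finite index in~$G$. Until Section~\ref{deformation} we assume that $G$ and $L$ are connected.

\subsection{Cartan projections}

If $\kkk=\R$ or~$\C$, let $E$ be a Cartan subspace of the Lie algebra of~$G$, let $A=Z=\exp E$, and let $\nu:A\to E$ be the logarithm. Otherwise, let $A$ be the group of $\kkk$-points of a maximal split torus, $Z$ its centralizer, $E$ the real span of its cocharacters, and $\nu:Z\to E$ the usual homomorphism given by valuations; in this case logarithms are taken in base~$q$, the order of the residue field. In all cases $Z/A$ is compact, $\nu$ is proper, and a weight $\chi$ of $A$ is seen as a linear form on $E$ through $\log|\chi(z)|=\langle\chi,\nu(z)\rangle$ for $z\in A$.

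Let $W$ be the Weyl group and $E^+\subset E$ a closed Weyl chamber. The Cartan decomposition states that $G=K\nu^{-1}(E^+)K$ for a compact subgroup $K$ containing representatives of~$W$, and that the formula $\mu(kzk')=\nu(z)$, for $k,k'\in K$ and $z\in\nu^{-1}(E^+)$, defines a continuous proper map $\mu:G\to E^+$ (see \cite{kna}, Chap.~VII, and \cite{bt}). In particular:
\begin{itemize}
\item[(C1)] any $g\in G$ can be written $czc'$, with $c,c'$ in a fixed compact set, $z\in A$, and $\nu(z)=\mu(g)+O(1)$;
\item[(C2)] for $z\in A$, the vector $\mu(z)$ is the point of $W\cdot\nu(z)$ lying in~$E^+$.
\end{itemize}

\subsection{Representations}\label{reps}

For each simple restricted root, some positive multiple of the corresponding fundamental weight is the highest weight of an irreducible $\kkk$-representation of the adjoint group (\cite{tit}, Th.~7.2). Adding characters of $G$ to account for the center, we obtain continuous representations $(\rho_i,V_i)$ of $G$ over~$\kkk$, in which $A$ is diagonalizable, and whose highest weights $\chi_i$ form a basis of~$E^*$. For any choice of norms on the $V_i$, the operator norms satisfy
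\begin{equation}\label{norm}
\log\Vert\rho_i(g)\Vert=\langle\chi_i,\mu(g)\rangle+O(1)\qquad(g\in G).
\end{equation}
Indeed, by (C1) the left-hand side is $\max_\chi\langle\chi,\mu(g)\rangle+O(1)$, where $\chi$ runs over the weights of~$\rho_i$, and on $E^+$ the maximum is attained by~$\chi_i$. It follows from \eqref{norm} that for $c,c'$ in any fixed compact subset of~$G$,
\begin{equation}\label{bounded}
\mu(cgc')=\mu(g)+O(1)\qquad(g\in G).
\end{equation}

\subsection{The subgroup $H$}\label{subH}

Let $A_H$ be the analogue of $A$ for~$H^\circ$. Some conjugate $gA_Hg^{-1}$ lies in~$A$, by conjugacy of Cartan subspaces or of maximal split tori (\cite{bot}, Th.~4.21). Let $E_H$ be the linear span of $\nu(gA_Hg^{-1})$. By (C1) for~$H^\circ$, together with \eqref{bounded} and (C2), the set $\mu(H)$ is at finite Hausdorff distance from the closed cone
$$S_H=E^+\cap W\cdot E_H.$$
The properness criterion of Benoist (\cite{ben}, Cor.~5.2) and Kobayashi (\cite{ko2}, Th.~1.1) says that a closed subgroup of $G$ acts properly on $G/H$ if and only if $d(\mu(g),\mu(H))\to+\infty$ as $g$ tends to infinity in that subgroup.

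\subsection{The subgroup $L$}\label{subL}

Define $A_L$ in the same way; it is also conjugate into~$A$. Let $(X,d)$ be the symmetric space of $L$ if $\kkk=\R$ or~$\C$, and its extended Bruhat--Tits building otherwise. As $L$ has rank~$1$, this building is a tree (a line if $A_L$ is central in~$L$). In all cases $X$ is a proper CAT(0) space, $L$ acts on it properly by isometries, and $A_L$ acts by translations on some geodesic line.

We fix a point $o$ of this line and an element $a\in A_L$ that translates it nontrivially. Since $A_L/\langle a\rangle$ is compact, (C1) for $L$ gives a compact set $\Omega\subset L$ such that every element of $L$ has the form
\begin{equation}\label{rankone}
c\,b^n\,c'^{-1},\qquad\text{with }c,c'\in\Omega,\quad b\in\{a,a^{-1}\},\quad n\geq 1.
\end{equation}
(The case $n=0$ is avoided by enlarging $\Omega$ and writing $cc'^{-1}=c\,a\,(c'a)^{-1}$.)

\section{Perturbed powers of a diagonal element}\label{powers}

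In this section we show that a product of $n$ elements close to $b=a^{\pm1}$ has nearly the same Cartan projection as~$b^n$.

\begin{prop}\label{perturbed}
Let $b\in G$ be conjugate to an element of~$A$. There exist $x_b\in E$ and $C_b\geq 0$ with the following property: for any $\delta>0$, there is a neighborhood $\mathcal V$ of $1$ in $G$ such that
$$\Vert\mu(g_1\cdots g_n)-nx_b\Vert\leq\delta n+C_b$$
for all $n\geq 1$ and all $g_1,\ldots,g_n\in\mathcal Vb$.
\end{prop}

The proof relies on the next lemma, which is the classical invariant cone argument of hyperbolic dynamics; see \cite{bm} and \cite{bs}, Th.~1.7, for related continuity results. Note that several eigenvalues are allowed to have maximal absolute value.

\begin{lem}\label{cone}
Endow $\kkk^N$ with the sup norm. Let $b\in\GL_N(\kkk)$ be diagonal and let $r=\Vert b\Vert$. If $\eta>0$ is small enough, then for all $n\geq1$ and all matrices $g_1,\ldots,g_n$ with $\Vert g_j-b\Vert\leq\eta$,
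$$(r-\eta)^n\leq\Vert g_1\cdots g_n\Vert\leq(r+\eta)^n.$$
\end{lem}

\begin{proof}
The upper bound is clear. Write each vector as $v=v'+v''$, where $v'$ consists of the coordinates for which the entry of $b$ has absolute value~$r$, and $v''$ of the other coordinates. Choose $0\leq s<r$ bounding the absolute values of the other entries of~$b$, and let $\eta\leq(r-s)/2$. Suppose that $\Vert g-b\Vert\leq\eta$ and $\Vert v'\Vert\geq\Vert v''\Vert$. Then $\Vert v\Vert=\Vert v'\Vert$, hence
$$\Vert(gv)'\Vert\ \geq\ (r-\eta)\Vert v\Vert\ \geq\ (s+\eta)\Vert v\Vert\ \geq\ \Vert(gv)''\Vert.$$
Thus $g$ preserves the nonzero cone $\{\Vert v'\Vert\geq\Vert v''\Vert\}$ and multiplies the norms of its vectors by at least $r-\eta$. Applying $g_n,\ldots,g_1$ in turn gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{perturbed}]
Endow each $V_i$ with the sup norm of an eigenbasis of $\rho_i(b)$, and define $x_b\in E$ by $\langle\chi_i,x_b\rangle=\log\Vert\rho_i(b)\Vert$ for all~$i$. Let $\delta'>0$. By Lemma~\ref{cone} and the continuity of the~$\rho_i$, there is a neighborhood $\mathcal V$ of $1$ such that
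$$\big|\log\Vert\rho_i(g_1\cdots g_n)\Vert-n\langle\chi_i,x_b\rangle\big|\leq\delta'n$$
for all $i$ and all $g_1,\ldots,g_n\in\mathcal Vb$. By \eqref{norm} we get
$$|\langle\chi_i,\mu(g_1\cdots g_n)-nx_b\rangle|\leq\delta'n+O(1),$$
where the constant does not depend on~$\delta'$. This suffices, because $\max_i|\langle\chi_i,\cdot\rangle|$ is a norm on~$E$.
\end{proof}

Taking $g_j=b$ and letting $\delta$ tend to~$0$, we obtain
\begin{equation}\label{exact}
\mu(b^n)=nx_b+O(1)\qquad(n\geq1).
\end{equation}
Since $\mu$ is proper and $a^n$ leaves every compact set as $n\to\pm\infty$, the vectors $x_a$ and $x_{a^{-1}}$ are nonzero.

\section{Telescoping products}\label{products}

In this section we establish the factorization announced in the introduction. We keep the notation of Subsection~\ref{subL}.

\begin{prop}\label{telescope}
Let $\Gamma$ be a convex cocompact subgroup of~$L$. There is a compact set $\mathcal C\subset L$ such that for any $\gamma\in\Gamma$ one can find $b\in\{a,a^{-1}\}$, $n\geq1$, and $c_0,\ldots,c_n\in\mathcal C$ with
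$$\gamma=c_0\,b^n\,c_n^{-1}\qquad\text{and}\qquad\gamma_j:=c_{j-1}\,b\,c_j^{-1}\in\Gamma\quad\text{for }1\leq j\leq n.$$
\end{prop}

\begin{proof}
The group $\Gamma$ acts cocompactly on a nonempty closed convex subset $Y$ of~$X$. For $\kkk=\R$ or~$\C$ this is the definition. Otherwise, take for $Y$ the union of the $\Gamma$-translates of the segments $[o,s\cdot o]$, where $s$ runs over a finite generating set containing~$1$. This union is locally finite and connected, hence closed and convex in the tree~$X$. Choose $D$ such that $\Omega\cdot o$ lies within distance $D$ of~$Y$, and $Y$ within distance $D$ of $\Gamma\cdot o$. The set
$$\mathcal C=\Omega\cup\{c\in L,\ d(o,c\cdot o)\leq 2D\}$$
is compact, since $L$ acts properly on~$X$.

Let $\gamma\in\Gamma$. By \eqref{rankone}, write $\gamma=c_0b^nc_n^{-1}$ with $c_0,c_n\in\Omega$. The points $c_0b^j\cdot o$, for $0\leq j\leq n$, lie on the geodesic segment from $c_0\cdot o$ to $c_0b^n\cdot o=\gamma c_n\cdot o$. Both endpoints are within distance $D$ of $Y=\gamma\cdot Y$. So is the whole segment, because the distance to $Y$ is a convex function (\cite{bh}, Cor.~II.2.5). Hence for $0<j<n$ there exists $\lambda_j\in\Gamma$ with $d(\lambda_j\cdot o,c_0b^j\cdot o)\leq2D$, and we set
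$$c_j=\lambda_j^{-1}c_0b^j\in\mathcal C.$$
This formula also holds for $j=0$ and $j=n$, with $\lambda_0=1$ and $\lambda_n=\gamma$. It gives $c_{j-1}bc_j^{-1}=\lambda_{j-1}^{-1}\lambda_j\in\Gamma$ for $1\leq j\leq n$.
\end{proof}

We have $\gamma=\gamma_1\cdots\gamma_n$, and all the factors lie in the set
$$F=\Gamma\cap\mathcal C\,\{a,a^{-1}\}\,\mathcal C^{-1},$$
which is finite since $\Gamma$ is discrete. In particular, $\Gamma$ is finitely generated. We fix one such factorization for each $\gamma\in\Gamma$, and write $b_\gamma$ and $n_\gamma$ for the corresponding $b$ and~$n$.

\section{Deformation}\label{deformation}

In this section we prove the three theorems. They all come from the following estimate.

\begin{prop}\label{main}
Assume that $G$ and $L$ are connected, and let $\Gamma$ be a convex cocompact subgroup of~$L$. There exists $C_0\geq0$ such that, for every $\delta>0$, all $\varphi$ in some neighborhood $\mathcal U_\delta$ of the inclusion satisfy
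$$\Vert\mu(\varphi(\gamma))-n_\gamma x_{b_\gamma}\Vert\leq\delta n_\gamma+C_0\qquad\text{for all }\gamma\in\Gamma.$$
\end{prop}

\begin{proof}
Let $\mathcal V$ satisfy the conclusion of Proposition~\ref{perturbed} for both $a$ and~$a^{-1}$. Since $F$ is finite and $\mathcal C$ is compact,
$$\mathcal U_\delta=\big\{\varphi\in\Hom(\Gamma,G),\quad c^{-1}\varphi(f)f^{-1}c\in\mathcal V\ \text{ for all }f\in F,\ c\in\mathcal C\big\}$$
is a neighborhood of the inclusion. Let $\varphi\in\mathcal U_\delta$ and $\gamma\in\Gamma$. In the notation of Proposition~\ref{telescope},
$$g_j:=c_{j-1}^{-1}\,\varphi(\gamma_j)\,c_j=\big(c_{j-1}^{-1}\,\varphi(\gamma_j)\gamma_j^{-1}\,c_{j-1}\big)\,b\ \in\ \mathcal Vb,$$
and $\varphi(\gamma)=c_0\,g_1\cdots g_n\,c_n^{-1}$. Now apply \eqref{bounded} and Proposition~\ref{perturbed}.
\end{proof}

\subsection{Cartan projections}

\begin{proof}[Proof of Theorem~\ref{cartan}]
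We may take $\varepsilon\leq1$. Suppose first that $L$ is connected. The inclusion belongs to every $\mathcal U_\delta$, so $\Vert\mu(\gamma)-n_\gamma x_{b_\gamma}\Vert\leq C_0$. Therefore $mn_\gamma\leq\Vert\mu(\gamma)\Vert+C_0$, where $m=\min(\Vert x_a\Vert,\Vert x_{a^{-1}}\Vert)>0$. For $\varphi\in\mathcal U_{\varepsilon m}$ we get
$$\Vert\mu(\varphi(\gamma))-\mu(\gamma)\Vert\ \leq\ \varepsilon mn_\gamma+2C_0\ \leq\ \varepsilon\,\Vert\mu(\gamma)\Vert+3C_0.$$

In general, $\Gamma'=\Gamma\cap L^\circ$ is convex cocompact and $\Gamma=\Gamma'T$ with $T$ finite. For $\varphi$ near the inclusion, $\varphi(T)$ stays in a fixed compact set. By \eqref{bounded}, the estimate for $\Gamma'$ then gives the estimate for~$\Gamma$, with a larger constant.
\end{proof}

\subsection{Properness}

\begin{proof}[Proof of Theorem~\ref{proper}]
It is enough to show that the discrete group $\Gamma$ acts properly on $G/H$ through~$\varphi$. Indeed, $\varphi$ then has discrete image and finite kernel, and the kernel is trivial because $\Gamma$ has no torsion.

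Properness can be checked on a subgroup of finite index, so we may replace $L$ by $L^\circ$ and $\Gamma$ by $\Gamma\cap L^\circ$. As $\Gamma$ is finitely generated, we then have $\varphi(\Gamma)\subset G^\circ$ for $\varphi$ near the inclusion. The space $G/H$ is a finite disjoint union of open $G^\circ$-orbits $G^\circ/(G^\circ\cap gHg^{-1})$, which can be treated one at a time. We may thus assume that $G$ is connected too.

Let $b\in\{a,a^{-1}\}$. By \eqref{exact} and Subsection~\ref{subH},
$$d(\mu(b^n),\mu(H))=n\,d(x_b,S_H)+O(1).$$
The left-hand side tends to infinity with $n$ by the properness criterion for~$L$. Hence there exists $\delta>0$ with $d(x_b,S_H)\geq2\delta$ for both values of~$b$. For $\varphi\in\mathcal U_\delta$, Proposition~\ref{main} yields
\begin{equation}\label{sharp}
d\big(\mu(\varphi(\gamma)),\mu(H)\big)\geq\delta n_\gamma-O(1)\qquad(\gamma\in\Gamma).
\end{equation}
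Let $B\subset G$ be compact. If $\varphi(\gamma)BH$ meets $BH$, then $\varphi(\gamma)\in BHB^{-1}$, so the left-hand side of \eqref{sharp} is bounded in terms of~$B$, by \eqref{bounded}. Thus $n_\gamma$ is bounded. Since $\gamma$ is a product of $n_\gamma$ elements of the finite set~$F$, there are only finitely many such~$\gamma$.
\end{proof}

\subsection{Cocompactness}

In \cite{kas}, cocompactness is derived from Kobayashi's criterion in terms of cohomological dimension \cite{ko1}. The classical connectedness argument below, in the spirit of Weil \cite{wei}, also suffices.

\begin{proof}[Proof of Theorem~\ref{real}]
A uniform lattice is convex cocompact. By Theorem~\ref{proper}, which we have also proved in the Lie setting, only cocompactness remains.

The group $\Gamma$ acts cocompactly on $G/H$, and $G/H$ has finitely many connected components. Choose a relatively compact open set $U\subset G/H$ that meets every component and satisfies $\Gamma\cdot U=G/H$. Cover $\overline U$ by finitely many compact sets $B_i$ such that $s_i\cdot B_i\subset U$ for some $s_i\in\Gamma$. For $\varphi$ near the inclusion we still have $\varphi(s_i)\cdot B_i\subset U$, and so
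$$\varphi(\Gamma)\cdot\overline U=\varphi(\Gamma)\cdot U.$$
The right-hand side is open. The left-hand side is closed, because $\varphi(\Gamma)$ acts properly. This set meets every component, so it is all of $G/H$. As $\overline U$ is compact, the action is cocompact.
\end{proof}

\end{document}
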